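\documentclass[11pt, reqno]{amsart}
\usepackage{geometry, amsmath, amssymb, amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Symp}{Symp}

\begin{document}

\title{Contact manifolds whose Stein fillings have prescribed topology}
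\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a highly connected almost contact manifold of dimension $4k-1\geq 7$. Given any bound on the middle Betti number, we find one contact structure on $M$ whose Stein fillings realize every almost Weinstein filling within that bound. On simply connected rational homology $5$-spheres no bound is needed, and we obtain a complete list of Stein fillings up to diffeomorphism.
\end{abstract}

\subjclass[2020]{Primary 57R17; Secondary 57R65}

\maketitle

\section{Introduction}

Let $n\geq3$. An \emph{almost Weinstein domain} is a compact connected almost complex $2n$-manifold that can be built from handles of index at most $n$. Two of them are \emph{equivalent} if some diffeomorphism matches their almost complex structures up to homotopy. The boundary $M$ of such a domain has an almost contact structure, that is, a homotopy class $J_M$ of complex structures on $TM\oplus\R$, and we call the domain an \emph{almost Weinstein filling} of $(M,J_M)$. By a theorem of Eliashberg \cite{El}, each of these fillings is a Stein filling of some contact structure in the class $J_M$. We ask how many of them can be Stein fillings of the \emph{same} contact structure.

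For the standard contact sphere only the ball occurs, by work of Eliashberg, Floer and McDuff \cite{McD}. In dimension three, Ozbagci and Stipsicz \cite{OS} found contact manifolds with infinitely many Stein fillings, and Baykur and Van Horn-Morris \cite{BV} found ones with arbitrarily large fillings; see \cite{Bay, Oz} for recent examples. In higher dimensions, Oba \cite{Oba} constructed, for each even $n\geq4$, infinitely many $(n-2)$-connected contact $(2n-1)$-manifolds with infinitely many homotopy types of Stein fillings. Zhou \cite{Zh} then gave contact manifolds with infinitely many fillings in every dimension. Each of these two constructions produces a particular sequence of fillings, of constant Euler characteristic, on a particular manifold. Lazarev \cite[Corollary 1.11]{La1} showed that the manifold and the fillings can both be prescribed, provided that there are only finitely many fillings.

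We prescribe infinitely many fillings at once. Our first result concerns the dimensions and the connectivity of Oba's examples.

\begin{theorem}\label{thm: even}
Let $n\geq4$ be even, and let $(M,J_M)$ be a closed $(n-2)$-connected almost contact $(2n-1)$-manifold which has an almost Weinstein filling. For every $N$ there is a contact structure $\xi$ in the class $J_M$ such that every almost Weinstein filling $W$ of $(M,J_M)$ with $b_n(W)\leq N$ is equivalent to a Stein filling of $(M,\xi)$.
\end{theorem}

Thus, in the range $b_n\leq N$, the Stein fillings of $(M,\xi)$ are exactly the manifolds that topology allows. There are often infinitely many of them, because neither the torsion of $H_{n-1}(W)$ nor the Chern class $c_{n/2}(W)$ is bounded. On each of Oba's manifolds, the theorem realizes his sequence together with all other almost Weinstein fillings up to any given size.

In dimension five we can do without the upper bound. Let $\rho(W)$ be the rank of the radical of the intersection form on $H_n(W)$. Note that $\rho(W)\leq b_{n-1}(\del W)$.

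\begin{theorem}\label{thm: five}
Let $(M,J_M)$ be a closed simply connected almost contact $5$-manifold which has an almost Weinstein filling. There is a contact structure $\xi$ in the class $J_M$ such that every almost Weinstein filling $W$ of $(M,J_M)$ with $b_3(W)\geq3\rho(W)$ is equivalent to a Stein filling of $(M,\xi)$.
\end{theorem}

The inequality holds as soon as $b_3(W)\geq3b_2(M)$. In particular we get a complete classification.

\begin{corollary}\label{cor: complete}
If $M$ in Theorem \ref{thm: five} is a rational homology sphere, then the Stein fillings of $(M,\xi)$ are, up to equivalence, precisely the almost Weinstein fillings of $(M,J_M)$.
\end{corollary}

Our basic operation is to cut a filling along the boundary of a subdomain and to reglue it by a contactomorphism made from Dehn twists. This is a form of the Luttinger-type surgery described in \cite[Section 3.4]{Oba}, and it is close to the constructions in \cite{Zh, Oz}. We add to it a contactomorphism which changes the Chern class but not the homology. We then show that these regluings reduce the fillings of bounded Betti number to a finite list, to which Lazarev's theorem applies. To remove the bound in dimension five we follow the idea of \cite{BV} of writing long products of Dehn twists as commutators. The relation that we need comes from work of Hacking and Keating \cite{HK}.

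Section \ref{section: prelim} collects what we use about Weinstein structures and highly connected manifolds. In Section \ref{section: twists} we build the contactomorphisms, and in Section \ref{section: even} we prove Theorem \ref{thm: even}. Sections \ref{section: sphere} and \ref{section: five} contain the proof of Theorem \ref{thm: five}. Section \ref{section: remarks} describes the cases that remain open.

\section{Almost Weinstein domains}\label{section: prelim}

Homology has integer coefficients unless stated otherwise, and contactomorphisms preserve coorientations.

\subsection{Realizable classes}\mbox{}

\begin{definition}
A class of almost Weinstein domains is \emph{realizable} if there is one contact manifold such that each member of the class is equivalent to a Stein filling of it.
\end{definition}

Every Weinstein structure can be deformed to a Stein structure \cite[Theorem 13.5]{CE}, so it is enough to produce Weinstein fillings. We use two results, both valid for $n\geq3$.

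\begin{theorem}[Eliashberg \cite{El}, {\cite[Theorem 13.1]{CE}}]\label{thm: existence}
Let $E$ be an almost complex $2n$-dimensional cobordism built on $\del_-E$ from handles of index at most $n$. Suppose that along $\del_-E$ the almost complex structure is induced by a contact structure $\zeta$. Then $E$ has a Weinstein structure which induces $\zeta$ and lies in the given homotopy class relative to $\del_-E$.
\end{theorem}

\begin{theorem}[Lazarev {\cite[Theorem 1.8]{La1}}]\label{thm: lazarev}
Given finitely many closed contact $(2n-1)$-manifolds that are isomorphic as almost contact manifolds, there are smoothly trivial Weinstein cobordisms from all of them to one contact manifold.
\end{theorem}

\begin{lemma}\label{lem: operations}\mbox{}
\begin{enumerate}
\item A finite union of realizable classes of fillings of $(M,J_M)$ is realizable by a contact structure in the class $J_M$.
\item If $\mathcal W$ and $\mathcal W'$ are realizable, so is $\{W\natural W'\mid W\in\mathcal W,\ W'\in\mathcal W'\}$.
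\item Let $U$ be a Weinstein domain and let $E$ be as in Theorem \ref{thm: existence}, with $(\del_-E,\zeta)=\del U$. Then the domains $U\cup_hE$, where $h$ runs through the contactomorphisms of $\del U$, form a realizable class.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), attach the cobordisms of Theorem \ref{thm: lazarev}. For (2), attach a Weinstein $1$-handle. For (3), fix one Weinstein structure on $E$ by Theorem \ref{thm: existence}; then every $U\cup_hE$ fills $\del_+E$.
\end{proof}

\subsection{Highly connected fillings}\label{section: highly}\mbox{}

From now on $n=2m\geq4$ or $n=3$. Let $W$ be an almost Weinstein filling of an $(n-2)$-connected manifold $M$. The pair $(W,M)$ is $(n-1)$-connected. Hence $W$ is $(n-2)$-connected and $H_{n-1}(W)$ is a quotient of $H_{n-1}(M)$. By Smale \cite{Sm1}, $W$ has a \emph{minimal} handle decomposition, with one $0$-handle and only as many $(n-1)$- and $n$-handles as its homology requires. The number of handles is bounded in terms of $H_{n-1}(M)$ and $b_n(W)$.

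If $n=3$, then $\SO(6)/\Un(3)=\C P^3$ has $\pi_3=\pi_4=\pi_5=0$. It follows that an almost complex structure on $W$ is determined up to homotopy by $c_1$, and that $S^5$ has only one almost contact structure. In this case we put $c=0\in H^3(W)$.

If $n=2m$, we put $c=c_m(W)\in H^n(W)$. Two trivializations $\eps,\eps'$ of a complex vector bundle over a space $Z$ differ by a map from $Z$ to the unitary group. Pulling back the primitive class that transgresses to $c_m$ gives a difference class
\[
\Delta(\eps,\eps')\in H^{n-1}(Z),\qquad \Delta(\eps,\eps'')=\Delta(\eps,\eps')+\Delta(\eps',\eps'').
\]
It is defined relative to any subspace on which $\eps=\eps'$. On $S^{n-1}$ its values are the multiples of $(m-1)!$. If the bundle extends over $E\supset Z$, the relative Chern classes in $H^n(E,Z)$ defined by $\eps$ and $\eps'$ differ by the coboundary of $\Delta(\eps,\eps')$.

When $c|_M$ is torsion, $c$ is rationally dual to a class in $H_n(W;\Q)$. We write $c^2(W)\in\Q$ for the self-intersection of that class.

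\begin{lemma}\label{lem: square}
Let $n=2m$ and suppose that $c_m(M)$ is torsion. Then $c^2(W)$ takes only finitely many values on the fillings of $(M,J_M)$ with $b_n(W)\leq N$.
\end{lemma}

\begin{proof}
Let $W,W'$ be two fillings. Their complex tangent bundles glue to a bundle over the closed $(n-2)$-connected manifold $W\cup_M-W'$, stably isomorphic to its tangent bundle. The Chern numbers of this bundle are $c_{2m}=\chi(W)-\chi(W')$ and $c_m^2=c^2(W)-c^2(W')$. Its only possible nonzero Pontryagin classes are $p_m=c_m^2+2(-1)^mc_{2m}$ and, for $m$ even, $p_{m/2}=\pm2c_m$.

The coefficient of $p_k$ in Hirzebruch's polynomial $L_k$ is $s_k=(2/\pi)^{2k}\eta(2k)$, where $\eta(z)=\sum_{j\geq1}(-1)^{j-1}j^{-z}$. The coefficient of $p_k^2$ in $L_{2k}$ is $(s_k^2-s_{2k})/2$. The signature theorem therefore gives
\[
\sigma(W)-\sigma(W')=2(-1)^ms_m\bigl(\chi(W)-\chi(W')\bigr)+\beta\bigl(c^2(W)-c^2(W')\bigr),
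\]
with $\beta=s_m$ for $m$ odd and $\beta=2s_{m/2}^2-s_m$ for $m$ even. Since $3/4<\eta(2k)<1$, we have $\beta>0$. As $\sigma(W)$ and $\chi(W)$ are bounded integers, the lemma follows.
\end{proof}

\subsection{Plain domains}\mbox{}

\begin{definition}
An $(n-2)$-connected almost Weinstein domain $U$ is \emph{plain of type $(p,s)$} if $H_{n-1}(U)\cong\Z^p$, $H_n(U)\cong\Z^s$, the intersection form is zero, and the complex tangent bundle is trivial.
\end{definition}

For such $U$ put $T(U)=H_n(\del U)$ and $I(U)=H_{n+1}(U,\del U)\cong H^{n-1}(U)$. There is an exact sequence
\[
0\to I(U)\to T(U)\to H_n(U)\to0 .
\]
A basis $e_1,\dots,e_p,x_1,\dots,x_s$ of $T(U)$ is \emph{adapted} if the $e_i$ form a basis of $I(U)$. We identify $H^{n-1}(\del U)$ with $T(U)$ by Poincar\'e duality.

Let $U_{p,s}$ be the boundary connected sum of $p$ copies of $S^{n-1}\times D^{n+1}$ and $s$ copies of $S^n\times D^n$. The spheres $\mathrm{pt}\times S^n$ and $S^n\times\mathrm{pt}$ form its \emph{standard} adapted basis.

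\begin{lemma}\label{lem: plain}
A plain domain of type $(p,s)$ is diffeomorphic to $U_{p,s}$. If $U,U'$ are plain of the same type and are given adapted bases, there is an equivalence $\psi\colon U\to U'$ matching these bases. If $n$ is even and $\eps,\eps'$ are complex trivializations of $TU,TU'$, we can also arrange that $\psi_*\eps$ and $\eps'$ are homotopic as real framings.
\end{lemma}

\begin{proof}
Take a minimal handle decomposition of $U$. The union $V$ of the handles of index less than $n$ is parallelizable, so $V\cong U_{p,0}$. The attaching spheres of the $n$-handles have intersection number zero with the belt spheres in $\del V$. The Whitney trick moves them off these belt spheres, and then into a ball. Thus $U=V\natural H$, where $H$ consists of a $0$-handle and $n$-handles. By Wall \cite{Wa1}, $H$ is determined by its intersection form and the normal bundles of its $n$-spheres. These bundles are stably trivial and have Euler number zero, so they are trivial, as $n$ is even or equal to $3$. Hence $U\cong U_{p,s}$.

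Every adapted basis is standard for some such identification. Indeed, handle slides and changes of orientation of the cores realize all changes of basis among the $e_i$, and all among the $x_j$. Moreover, $x_j$ is the union of a parallel copy of the $j$th core and a spanning disk of its attaching sphere, and the ball above may be taken to be a neighborhood of these disks joined by arcs. If we tube the $j$th disk to a copy of the $i$th belt sphere, we get a new splitting in which $x_j$ is replaced by $x_j\pm e_i$. These operations act transitively on adapted bases.

So there is an orientation-preserving diffeomorphism $\psi$ matching the bases. For $n=3$ it is an equivalence because $c_1=0$ on both sides. For $n$ even, the maps $\pi_{n-1}\SO(n+1)\to\pi_{n-1}\SO(2n)$ and $\pi_n\SO(n)\to\pi_n\SO(2n)$ are onto. Fiberwise rotations of the summands of $U_{p,s}$ therefore act transitively on homotopy classes of oriented framings, and they act trivially on $T(U_{p,s})$. Composing $\psi$ with one of them, we get $\psi_*\eps\simeq\eps'$. This homotopy also joins the two almost complex structures.
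\end{proof}

\section{Construction}

\subsection{Contactomorphisms from Dehn twists}\label{section: twists}\mbox{}

Put $d=n-1$. A symplectomorphism $g$ of a $2d$-dimensional Weinstein domain $F$, supported in the interior, has a variation $\var_g\colon H_d(F,\del F)\to H_d(F)$, given by $[z]\mapsto[g(z)-z]$. For the Dehn twist along a Lagrangian sphere $L$, the Picard--Lefschetz formula reads $\var_{\tau_L}(z)=\pm(z\cdot L)L$. We identify $H^d(F,\del F)$ with $H_d(F)$.

\begin{lemma}\label{lem: fiber}
There is a Weinstein domain $F$ of dimension $2d$ with a complex trivialization $\eps$ of $TF$, homotopy equivalent to $S^d$ if $n$ is even and to $S^2\vee S^2$ if $n=3$, with the following properties.
\begin{enumerate}
\item There are $u\in\Symp_c(F)$ and primitive classes $z\in H_d(F,\del F)$ and $\delta\in\rad H_d(F)$ with $\var_u(z)=\delta$.
\item If $n$ is even, there is $w\in\Symp_c(F)$ with $\var_w=0$ and $\Delta(w_*\eps,\eps)=\ell\delta$ for some $\ell\neq0$.
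\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=3$. Plumb two copies of $DT^*S^2$ at two points of the same sign, and kill the fundamental group with one Weinstein $2$-handle. The zero sections $L_0,L_1$ form a basis of $H_2(F)$, so $c_1(F)=0$ and $TF$ is trivial. Orient them so that $L_i\cdot L_j=-2$ for all $i,j$. Put $\delta=L_1-L_0$ and $u=\tau_{L_0}\tau_{L_1}$, and define $z$ by $z\cdot L_0=z\cdot L_1=1$. The sign in the Picard--Lefschetz formula is $+$ here, so $\var_u(z)=L_1+(1+L_1\cdot L_0)L_0=\delta$.

Let $n$ be even, so that $d\geq3$ is odd. By Lazarev \cite{La2}, $G=DT^*S^d$ is Weinstein homotopic to $G_0\cup C$, where $G_0$ is flexible and $C$ is a smoothly trivial Weinstein cobordism. Fix a complex trivialization $\eps$ of $TG_0$.

The cokernel of $\pi_d\SO(d)\to\pi_d\SO(2d)$ is finite. Hence some nonzero $\gamma\in\pi_d\Un(d)\cong\Z$ has the same image in $\pi_d\SO(2d)$ as an element of $\pi_d\SO(d)$. This element, or its inverse, defines a fiberwise rotation $f$ of the disk bundle $G_0\cong DT^*S^d$ such that $f^*\eps$ is homotopic to $\eps\gamma$ through real framings. Such a homotopy gives a path of nondegenerate $2$-forms from the symplectic form $\omega$ of $G_0$ to $f^*\omega$. By the uniqueness theorem for flexible Weinstein structures \cite[Theorems 14.4 and 14.5]{CE}, this path is homotopic, with fixed endpoints, to the path underlying a Weinstein homotopy. Moser's argument now gives a symplectomorphism $\varphi$ of the completion of $G_0$ which is isotopic to $f$, commutes with the Liouville flow at infinity, and satisfies $\varphi^*\eps\simeq\eps\gamma$ as complex trivializations.

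We now use Lazarev's stacking construction \cite{La1}. Attach to $G_0$ the handles of two copies of $C$, one along the identity and one along the contactomorphism of $\del G_0$ induced by $\varphi$. The two systems of isotropic attaching spheres are disjoint after a perturbation. The result $F$ is simply connected and $H_*(F,G_0)=0$, so $F\simeq S^d$ and $\eps$ extends over $F$. Up to Weinstein homotopy, $F$ contains both $G_0\cup C$ and $G_0\cup_\varphi C$. After enlarging $F$ by a collar we thus have symplectic embeddings $\iota_0,\iota_1\colon G\to F$. They induce the same isomorphism on $H_d$, and $\iota_1^*\eps\simeq(\iota_0^*\eps)\gamma$.

Let $\tau$ be the Dehn twist of $G$, let $\tau_i=\iota_i\tau\iota_i^{-1}$, and let $\delta$ generate $H_d(F)$. The variations of $\tau_0$ and $\tau_1$ are the same isomorphism, so $u=\tau_0$ satisfies (1). Both twists act trivially on $H_d(F)$, since $d$ is odd. Hence $w=\tau_1\tau_0^{-1}$ has zero variation, and
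\[
\Delta(w_*\eps,\eps)=\Delta(\tau_{1*}\eps,\eps)-\Delta(\tau_{0*}\eps,\eps).
\]
The two terms on the right are the difference classes of $\tau$ for two trivializations of $TG$ that differ by $\gamma$. By additivity of $\Delta$, they differ by $\pm\var_\tau$ applied to the nonzero class $\Delta(\eps\gamma,\eps)\in H^d(G)\cong H_d(G,\del G)$. This proves (2).
\end{proof}

\begin{proposition}\label{prop: block}
There is a plain Weinstein domain $B$, of type $(1,1)$ if $n$ is even and $(2,2)$ if $n=3$, with an adapted basis containing classes $e\in I(B)$ and $x\notin I(B)$, such that:
\begin{enumerate}
\item $\del B$ has a contactomorphism $\hat u$ with $\hat u_*e=e+x$ and $\hat u_*x=x$;
\item if $n$ is even, $\del B$ has a contactomorphism $\hat w$, acting trivially on homology, with $\Delta(\hat w_*\eps,\eps)=\pm\ell x$ for every complex trivialization $\eps$ of $TB$.
\end{enumerate}
Both maps are the identity on a common nonempty open set.
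\end{proposition}

\begin{proof}
Round the corners of $F\times DT^*S^1$, away from the supports of $u$ and $w$. Its boundary contains two copies of $F\times S^1$. Attach a Weinstein $2$-handle along an isotropic circle in the second copy that generates the fundamental group, and call the result $B$. It is $(n-2)$-connected, with $H_{n-1}(B)=H_d(F)$ and $H_n(B)=H_d(F)\times[S^1]$. All classes in $H_n(B)$ come from the boundary, so the intersection form vanishes. The Chern classes vanish too, and $B$ is homotopy equivalent to a wedge of spheres. Hence $B$ is plain.

The contact form on the first copy of $F\times S^1$ is $\lambda+d\theta$. For $g\in\{u,w\}$ write $g^*\lambda=\lambda+dh$ with $h=0$ near $\del F$. Then
\[
\hat g(q,\theta)=(g(q),\theta-h(q))
\]
preserves the contact form and extends by the identity to $\del B$. For $y\in T(B)$ let $y_F\in H_d(F,\del F)$ be its intersection with $F\times\mathrm{pt}$. Since $H_{d+1}(F,\del F)=0$, we have
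\[
\hat g_*y=y+\var_g(y_F)\times[S^1].
\]
The map $y\mapsto y_F$ restricts to an isomorphism on $I(B)\cong H^d(F)$. Define $e\in I(B)$ by $e_F=z$, and put $x=\delta\times[S^1]$ in the first copy. These classes extend to an adapted basis because $z$ and $\delta$ are primitive. Also $x_F=0$, because $\delta$ lies in the radical. This gives (1).

The same formula shows that $\hat w$ acts trivially on $T(B)$, hence on all homology by duality. So $\Delta(\hat w_*\eps,\eps)$ does not depend on $\eps$. For the product trivialization it is the pullback of $\Delta(w_*\eps,\eps)$ to $F\times S^1$, extended by zero. This class is dual to $\pm\ell x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: even}}\label{section: even}\mbox{}

The main step is the following finiteness statement, which also serves for Theorem \ref{thm: five}.

\begin{proposition}\label{prop: finite}
Let $\mathcal W$ be a class of $(n-2)$-connected almost Weinstein domains on which $b_n$ is bounded. Suppose that one of the following holds:
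\begin{enumerate}
\item $n$ is even, and all members fill the same almost contact manifold;
\item $n=3$, all members satisfy $c_1(W)=0$ and $b_3(W)\geq3\rho(W)$, and the groups $H_2(\del W)$ are all isomorphic.
\end{enumerate}
Then $\mathcal W$ is contained in a finite union of realizable classes.
\end{proposition}

\begin{proof}
We write each $W\in\mathcal W$ as $U\cup_hE$, where $h$ is a contactomorphism and the pair $(U,E)$ comes from a finite list. Lemma \ref{lem: operations}(3) then finishes the proof. Put $M=\del W$. The word ``bounded'' will mean bounded independently of $W$.

\emph{Step 1: a plain subdomain.}
Let $X\subset H_n(W)$ be maximal among the subgroups on which both the intersection form and $c$ vanish, and let $s$ be its rank. It is a direct summand of $H_n(W)$, hence of the group of $n$-chains of a minimal handle decomposition. After handle slides, $s$ of the $n$-handles represent a basis of $X$. Let $U'$ be their union with all handles of lower index. It is homotopy equivalent to a wedge of spheres and its Chern classes vanish. So $U'$ is plain, with $H_n(U')=X$.

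Write $T=T(U')$ and $I=I(U')$. The complement $E$ of $U'$ consists of a bounded number of $n$-handles attached to $\del U'$. Intersection with the attaching spheres pairs $T$ with $A=H_n(E,\del U')$. Put
\[
R=\{r\in T\mid r\cdot A=0\},\qquad Q=\{y\in A\mid T\cdot y=0\}.
\]
These are direct summands of $T$ and $A$. The exact sequences of $(E,\del U')$ and $(W,E)$ give $Q\cong H_n(E)/T\cong X^\perp/X$. Thus $Q$ inherits an intersection form and the functional $c$. By the maximality of $X$,
\begin{equation}\label{eq: anisotropic}
\text{no nonzero }v\in Q\text{ satisfies }v\cdot v=c(v)=0 .
\end{equation}
In particular $Q=0$ if $n=3$.

Let $a$ be the rank of the image of $R$ in $X=T/I$. This image lies in the radical of $H_n(W)$, so $a\leq\rho(W)$. If $n=3$, then $s=(b_3(W)+\rho(W))/2$, and our hypothesis gives $s\geq2a$.

\emph{Step 2: straightening $R$.}
By the Smith normal form there are $x_1^0,\dots,x_s^0\in T$, lifting a basis of $X$, such that $R\cap I$ has a complement in $R$ with a basis of the form
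\[
r_j=\beta_j+k_jx_j^0\qquad(1\leq j\leq a,\ \beta_j\in I,\ k_j\in\Z).
\]
Create $2s$ cancelling pairs of handles of index $n-1$ and $n$. Add the $(n-1)$-handles to $U'$ and the $n$-handles to $E$. Then $U'$ stays plain, $R$ and $Q$ do not change, and $I$ gains new basis elements $e_1',\dots,e_{2s}'$. Put
\[
e_j=\beta_j+k_je_j',\qquad x_j=x_j^0-e_j'\qquad(j\leq a),
\]
and $x_j=x_j^0$ for $j>a$. Then $r_j=e_j+k_jx_j$. The subgroup spanned by $R\cap I$ and $e_1,\dots,e_a$ is a direct summand of the enlarged $I$, because the substitution $e_j'\mapsto x_j^0$ turns it into $R$. We can therefore complete to an adapted basis $e_1,\dots,e_p,x_1,\dots,x_s$ in which
\begin{equation}\label{eq: normal}
R=\langle e_1+k_1x_1,\dots,e_a+k_ax_a,\ e_{a+1},\dots,e_{a'}\rangle,\qquad p-a'\geq s .
\end{equation}

The numbers $p,s,a,a'$ are bounded. For each of their values we fix a plain Weinstein domain $U$ of type $(p,s)$. It is the boundary connected sum of $s$ copies of $B$ if $n$ is even, or of $a$ copies if $n=3$, with plain Weinstein domains of types $(1,0)$ and $(0,1)$. The latter exist by Theorem \ref{thm: existence}. We form the sum where $\hat u$ and $\hat w$ are the identity, so the $j$th copy of $B$ gives contactomorphisms $\hat u_j$ and, for $n$ even, $\hat w_j$ of $\del U$.

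Label the adapted basis of $U$ so that the classes $e,x$ of the $j$th copy are $e_j,x_j$ for $j\leq a$, and no other basis class of these $a$ copies is among $e_1,\dots,e_{a'}$. The inequalities $p-a'\geq s$ and, for $n=3$, $s\geq2a$ leave room for this.

Lemma \ref{lem: plain} gives an equivalence $\psi\colon U\to U'$ matching the adapted bases. Homotope the almost complex structure of $W$ so that $\psi$ preserves it. Let $g=\hat u_1^{k_1}\cdots\hat u_a^{k_a}$, and identify $\del U$ with $\del_-E$ by $\psi\circ g$. Then $W=U\cup_gE$. By \eqref{eq: normal}, in the new identification
\[
R=\langle e_1,\dots,e_{a'}\rangle\subset T=T(U).
\]
Let $T_1$ be the span of the remaining basis elements, and let $y_1,\dots,y_k$ be a basis of a complement of $Q$ in $A$. The pairing between $T_1$ and the $y_i$ is given by a nonsingular square matrix $D$.

\emph{Step 3: $\det D$ is bounded, and $(Q,c)$ has only finitely many isomorphism types.}
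Replace each summand $S^{n-1}\times D^{n+1}$ of $U\cong U_{p,s}$ by $D^n\times S^n$. The resulting smooth manifold $\widetilde U\cong U_{0,p+s}$ has the same boundary as $U$, and $H_n(\widetilde U)=T$. Then $\widetilde U\cup E$ consists of a $0$-handle and $n$-handles, and its boundary is $M$. Its intersection lattice $P$ is an extension
\[
0\to T\to P\to A\to0,
\]
in which $T$ is isotropic and $T^\perp/T=Q$. The radical of $P$ is $H_n(M)$, and the determinant of $P/\rad P$ is $\pm|\Tors H_{n-1}(M)|$.

Suppose first that $Q$ is nondegenerate. In a basis made from $T_1$, $Q$ and the $y_i$, the Gram matrix of $P/R$ is block triangular about the antidiagonal. Hence $\rad P=R$ and
\[
(\det D)^2\,|\det Q|=|\Tors H_{n-1}(M)| .
\]
This bounds both determinants, and settles the case $n=3$. There are only finitely many nondegenerate integral symmetric forms of bounded rank and determinant \cite[Chapter 9]{Cas}, so we are also done if $c|_Q=0$. Otherwise let $v\in Q$ be dual to $(\det Q)\,c$. Since $H_n(M)=R\subset T$, the class $c|_M$ is torsion, and $v\cdot v=(\det Q)^2c^2(W)$. This number is bounded by Lemma \ref{lem: square} and nonzero by \eqref{eq: anisotropic}. So $v^\perp$ is nondegenerate of bounded determinant, and $\Z v\oplus v^\perp$ has bounded index in $Q$. This leaves finitely many pairs $(Q,v)$.

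Now suppose that $Q$ is degenerate. By \eqref{eq: anisotropic}, $\rad Q=\Z q_0$ with $c(q_0)\neq0$. Write $Q=\Z q_0\oplus Q_1$. Since $D$ is nonsingular, a nonzero multiple of $q_0$ lifts to $\rad P$. Thus $\rad P=R\oplus\Z r_0$, where $r_0$ maps to $jq_0$ for some $j\neq0$. The number $j\,c(q_0)$ generates the image of $c_m(M)\colon H_n(M)\to\Z$, so $j$ and $c(q_0)$ are bounded. The span of $T_1$ and of lifts of $Q_1$ and the $y_i$ has index $|j|$ in $P/\rad P$. Hence
\[
(\det D)^2\,|\det Q_1|=j^2\,|\Tors H_{n-1}(M)| .
\]
So $\det D$ is bounded and there are finitely many possibilities for $Q_1$. Adding multiples of $q_0$ to a basis of $Q_1$ makes the values of $c$ on it bounded. This completes Step 3.

Consequently $Q$ has a basis $q_1,q_2,\dots$ with bounded Gram matrix and bounded $c(q_i)$. By the Hermite normal form we may also choose the $y_i$ so that the entries of $D$ are bounded.

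\emph{Step 4: the Chern class.}
This step is needed only for $n$ even. Fix a complex trivialization $\eps$ of $TU$, once for each model $U$. It defines a relative Chern class $c_E\in H^n(E,\del U)$, which we view as a functional on $A$. It equals $c$ on $Q$. We make the numbers $c_E(y_i)$ bounded by using two freedoms, neither of which affects the identification of $\del U$ with $\del_-E$ on homology.

First, by Lemma \ref{lem: plain} we may choose $\psi$, and the homotopy of almost complex structures, so that $\psi_*\eps$ is any prescribed complex trivialization $\eps'$ of $TU'$. Second, we may replace $g$ by $h=\hat w_1^{l_1}\cdots\hat w_s^{l_s}g$. For these choices and for $y\in A$, the number $c_E(y)$ is the relative Chern number of $y$ with respect to $\eps'$, plus $\pm\Delta(h_*\eps,\eps)\cdot y$. Here
\[
\Delta(h_*\eps,\eps)=\Delta(g_*\eps,\eps)\pm\ell\sum_jl_jx_j
\]
by Proposition \ref{prop: block}, and changing $\eps'$ adds an arbitrary element of $(m-1)!\,I$ to this class. So we can change $c_E$ by $y\mapsto r\cdot y$ for any $r\in\ell(m-1)!\,T$. As $\det D$ is nonzero and bounded, a suitable $r$ makes every $c_E(y_i)$ bounded. We have $W=U\cup_hE$. For $n=3$ we put $h=g$.

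\emph{Step 5: there are finitely many $E$.}
Form $P$ using the final identification, and lift the $q_i$ and $y_i$ to $P$. Adding elements of $T_1$ to the lifts of the $q_i$ makes the numbers $q_i\cdot y_j$ bounded. Adding elements of $T_1$ to the lifts of the $y_i$ then makes the numbers $y_i\cdot y_j$ bounded. Both reductions are possible because $\det D$ is nonzero and bounded, and they change no other entry of the Gram matrix. So the fixed basis of $T$ extends to a basis of $P$ with bounded Gram matrix, on whose new elements $c_E$ is bounded.

Realize this basis by handle slides. A slide over a handle of $\widetilde U$ is an isotopy in $\del U$, so $E$ does not change relative to $\del U$. The attaching spheres of $E$ now lie in $S^{2n-1}$, in the complement of the unlink that defines $\widetilde U$. Up to isotopy in this complement they are determined by their linking numbers, which are entries of the Gram matrix. Indeed, these numbers determine the homotopy class of each sphere in the complement of the preceding ones, and homotopic embedded spheres are isotopic in this range \cite{Wa1}.

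It remains to count the framings and the extensions of the almost complex structure over each handle. They differ by elements of $\pi_{n-1}\SO(n)$ and of $\pi_n(\SO(2n)/\Un(n))$, respectively. For $n=3$ both groups vanish. For $n=2m$, the first group is detected up to finite ambiguity by the self-intersection and, if $m$ is even, by the relative Pontryagin class $p_{m/2}=\pm2c_E$. The second is finite if $m$ is even, and is detected by $c_E$ if $m$ is odd. Hence there are finitely many almost complex cobordisms $E$ relative to $\del U$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: even}]
By Proposition \ref{prop: finite}, the fillings of $(M,J_M)$ with $b_n\leq N$ form a finite union of realizable classes. Apply Lemma \ref{lem: operations}(1).
\end{proof}

\subsection{Hacking--Keating's symplectomorphisms and the $5$-sphere}\label{section: sphere}\mbox{}

Let $Y$ be a smooth rational surface and $\mathcal D\subset Y$ an anticanonical cycle of rational curves. Let $\Lambda\subset\operatorname{Pic}Y$ be the orthogonal complement of the components of $\mathcal D$. Assume that the complex structure is the \emph{distinguished} one, for which every element of $\Lambda$ restricts trivially to $\mathcal D$. Let $\Gamma$ be the group of automorphisms of $Y$ fixing $\mathcal D$ pointwise. The following results are summarized in \cite[Section 1]{HK}.

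\begin{theorem}[Hacking--Keating \cite{HK}]\label{thm: HK}
Let $F_Y$ be the Weinstein $4$-manifold mirror to $(Y,\mathcal D)$. There is a homomorphism $\Lambda\rtimes\Gamma\to\pi_0\Symp_c(F_Y)$ which sends the class of each $(-2)$-curve in $Y\setminus\mathcal D$ to a product of two positive Dehn twists. If $\mathcal D$ is a cycle of seven $(-2)$-curves, then it is a fiber of a minimal elliptic fibration on $Y$, and $F_Y$ is the complement of a smooth anticanonical curve in the del Pezzo surface of degree seven.
\end{theorem}

\begin{lemma}\label{lem: commutator}
There are a Weinstein $4$-dimensional domain $F$ with $c_1(F)=0$ and classes $\alpha,\beta,\tau\in\pi_0\Symp_c(F)$ such that $\tau$ is a nonempty product of positive Dehn twists and
\[
\tau^k\alpha^k\beta\alpha^{-k}\beta^{-1}=1\qquad\text{for all }k\geq0 .
\]
\end{lemma}

\begin{proof}
Let $\mathcal D$ be a cycle of seven $(-2)$-curves and $F=F_Y$, so that $c_1(F)=0$. Let $f=[\mathcal D]$ be the fiber class. Up to sign, $\Lambda/\Z f$ is the orthogonal complement of $A_6$ in $E_8$. It has Gram matrix $\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)$, and hence exactly one pair of roots.

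Take $r\in\Lambda$ with $r^2=-2$. Then $\chi(\mathcal O(r))=0$, and there is an exact sequence $0\to\mathcal O(r-\mathcal D)\to\mathcal O(r)\to\mathcal O_{\mathcal D}\to0$. If $-r$ is not effective, Serre duality gives $H^2(\mathcal O(r-\mathcal D))=H^2(\mathcal O(r))=0$. Then $H^1(\mathcal O(r))$ maps onto $H^1(\mathcal O_{\mathcal D})\neq0$, and so $r$ is effective. Thus $\pm r$ is a sum of components of fibers. Since it is orthogonal to the components of $\mathcal D$ and has nonzero square, some fiber other than $\mathcal D$ is reducible. Hence $f$ is a sum of classes of $(-2)$-curves in $Y\setminus\mathcal D$.

There is only one pair of roots, so the Shioda--Tate formula gives Mordell--Weil rank $8-6-1=1$. Let $S_0$ be the zero section, and let $S_1$ be a section of infinite order that meets the same component of each fiber as $S_0$. Put $v=S_1-S_0\in\Lambda$. As $v$ restricts trivially to $\mathcal D$, the translation $\varphi$ by $S_1$ fixes $\mathcal D$ pointwise. With $S_2=\varphi(S_1)$, the class $\varphi_*v-v=S_2-2S_1+S_0$ is vertical and orthogonal to all fiber components. So it equals $jf$ for some $j$. Intersecting with $S_1$ gives $j=2S_0\cdot S_1+2>0$.

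Let $\alpha,\beta,\tau$ be the images of $v,\varphi,jf$ under the homomorphism of Theorem \ref{thm: HK}. Then $\tau$ is a nonempty product of positive Dehn twists, it commutes with $\alpha$, and $\beta\alpha\beta^{-1}=\tau\alpha$. The stated relation follows.
\end{proof}

Let $H_g$ be the connected sum of $g$ copies of $S^3\times S^3$ with an open ball removed. An almost Weinstein filling of $S^5$ is $2$-connected, so it is equivalent to some $H_g$ \cite{Sm2, Wa2}.

\begin{proposition}\label{prop: sphere}
The class $\{H_g\mid g\geq0\}$ is realizable.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a torus with one boundary component. Suppose that a product of positive Dehn twists and one commutator is trivial in $\pi_0\Symp_c(F)$. Then it is the monodromy of a Lefschetz fibration over $\Sigma$ whose total space is a Weinstein filling of the contact manifold $Z=\del(\Sigma\times F)$; see \cite[Section 2]{Zh}, which follows \cite{BV, LVW}. Lemma \ref{lem: commutator} thus gives Weinstein fillings $X_k$ of $Z$ with $\chi(X_k)=\chi(X_0)-k\nu$, where $\nu>0$ is the number of twists in $\tau$.

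We have $c_1(Z)=0$. Kill $\pi_1(Z)$ by Weinstein $2$-handles, framed so that $c_1$ remains zero. The new boundary is simply connected and spin, so it bounds a manifold made of a $0$-handle and $3$-handles \cite{Sm2}. Turning these $3$-handles upside down gives a cobordism to $S^5$. The almost complex structure extends over it, because $c_1$ vanishes on the attaching spheres. By Theorem \ref{thm: existence} we get a Weinstein cobordism $E$ from $Z$ to a contact $5$-sphere.

Each $X_k\cup E$ is some $H_g$. Since $\chi(H_g)=1-2g$, the genera that occur are $g_0+k\nu/2$ for $k\geq0$. Every finite set of the $H_g$ is realizable by Lemma \ref{lem: operations}(1). Taking boundary connected sums with $\{H_g\mid g<\nu/2\}$ gives all $g\geq g_0$. Taking the union with $\{H_g\mid g<g_0\}$ gives all $g\geq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: five}}\label{section: five}\mbox{}

Let $H_2(M)$ be generated by $r$ elements, and let $\mathcal W_0$ be the class of fillings of $(M,J_M)$ with
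\[
3\rho(W)\leq b_3(W)\leq3r+1 .
\]
We first show that $\mathcal W_0$ is realizable. If $c_1(M)=0$, then $c_1(W)=0$ for every filling, and Proposition \ref{prop: finite} applies.

Otherwise let $\kappa>0$ generate the image of $c_1\colon H_2(M)\to\Z$, which is also the image of $c_1\colon H_2(W)\to\Z$. Slide the $2$-handles of a minimal handle decomposition of $W$ so that $c_1$ is $\kappa$ on one of them and zero on the others. The class $c_1$ vanishes on the attaching spheres of the $3$-handles. So these have intersection number zero with the belt sphere of the exceptional $2$-handle, and the Whitney trick moves them off it. Thus $W=W'\natural V_\kappa$, where $V_\kappa$ is the almost complex $D^4$-bundle over $S^2$ with $c_1=\kappa$. The domain $W'$ has $c_1=0$ and the same intersection form as $W$, and $H_2(\del W')\oplus\Z\cong H_2(M)$. Proposition \ref{prop: finite} applies to the domains $W'$.

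In both cases, Lemma \ref{lem: operations} shows that $\mathcal W_0$ is realizable by a contact structure in the class $J_M$.

Now let $W$ be a filling with $b_3(W)\geq3r+2$. The cokernel of $H_3(W)\to\operatorname{Hom}(H_3(W),\Z)$ is a subquotient of $H_2(M)$, so it is generated by $r$ elements. By the normal form for skew-symmetric forms, $H_3(W)$ contains two classes with intersection number one. The Hurewicz theorem and the Whitney trick represent them by embedded spheres meeting once, and their normal bundles are trivial because $\pi_2\SO(3)=0$. So $W=W''\#(S^3\times S^3)$, as in \cite{Wa2}.

The manifold $W''$ has a handle decomposition with indices at most $3$ by \cite{Sm1}. The almost complex structure extends over its missing ball because $\pi_5(\C P^3)=0$. Hence $W''$ is a filling of $(M,J_M)$, and comparison of $c_1$ shows that $W$ is equivalent to $W''\natural H_1$. Moreover $b_3(W'')\geq3r\geq3\rho(W'')$.

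By induction, every filling with $b_3\geq3\rho$ is equivalent to $W_0\natural H_g$ with $W_0\in\mathcal W_0$ and $g\geq0$. These domains form a realizable class by Proposition \ref{prop: sphere} and Lemma \ref{lem: operations}(2). This proves Theorem \ref{thm: five}. If $M$ is a rational homology sphere, then $\rho(W)=0$ for every filling, which gives Corollary \ref{cor: complete}. \qed

\subsection{Remarks on Theorems \ref{thm: even} and \ref{thm: five}}\label{section: remarks}\mbox{}

Our results describe fillings as almost complex manifolds; they do not classify Stein structures up to deformation. The contact structures are not explicit, since Theorem \ref{thm: lazarev} rests on an $h$-principle.

The bound $N$ in Theorem \ref{thm: even} is present because regluing does not change the Euler characteristic. Our only source of unbounded Euler characteristic is Lemma \ref{lem: commutator}, whose fiber has dimension four.

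When $n$ is odd, a Dehn twist of the fiber acts on homology as a reflection. For this reason the domain $B$ has type $(2,2)$ for $n=3$, and its extra class is the source of the condition $b_3\geq3\rho$. For odd $n\geq5$ there is a further difficulty: the radical of $H_n(W)$ can contain spheres with stably trivial but nontrivial normal bundle, and these lie in no plain subdomain. We prove nothing in those dimensions.

We know of no obstruction in any of these cases. Corollary \ref{cor: complete} answers the following question for rational homology $5$-spheres, and we leave it open in general.

\begin{question}
Let $(M,J_M)$ be an $(n-2)$-connected almost contact manifold of dimension $2n-1\geq5$. Is the class of all its almost Weinstein fillings realizable?
\end{question}

\end{document}
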